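\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.75cm,vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\bg}{\bar g}
\newcommand{\bh}{\bar h}
\newcommand{\bx}{\bar x}
\newcommand{\ox}{\overline X}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\begin{document}
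\title[Compactness for the fractional Yamabe problem]{A short proof of compactness for the fractional Yamabe problem on non-umbilic conformal infinities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ga\in(0,1)$, and let $(M^n,[\bh])$ be the conformal infinity of an asymptotically hyperbolic manifold with scalar curvature $-n(n+1)+o(\rho^2)$.
Kim, Musso and Wei proved that the solutions of the $\ga$-Yamabe problem form a compact subset of $C^2(M)$ if the second fundamental form of $M$ has no zero and $n$ is at least $4$, $5$, $6$ or $7$, depending on $\ga$.
We give a short proof, valid for all $n\ge4$.
It examines a single bubble. Whatever the solutions do away from that bubble contributes with a favorable sign and need not be estimated.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X^{n+1},g^+)$ be a connected asymptotically hyperbolic manifold, smooth up to its conformal infinity $(M^n,[\bh])$, and let $\ga\in(0,1)$.
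Scattering theory \cite{JS,GZ} attaches to these data the fractional conformal Laplacian $P^\ga_{\bh}$.
This is a conformally covariant, self-adjoint, elliptic pseudo-differential operator of order $2\ga$ on $M$.
We consider the equation
\begin{equation}\label{eq_Y}
P^\ga_{\bh}u=u^p,\quad u>0\quad\text{on }M,\qquad 1<p\le p_*:=\frac{n+2\ga}{n-2\ga}.
\end{equation}
A positive constant in front of $u^p$ can be removed by scaling.
For $p=p_*$, this is the $\ga$-Yamabe problem of Gonz\'alez and Qing \cite{GQ}, which asks for a metric in $[\bh]$ with constant fractional scalar curvature.

For the classical Yamabe problem, the question of compactness of the solution set goes back to Schoen \cite{Sc}.
After the work of Li and Zhu \cite{LZhu}, Druet \cite{Dr}, Marques \cite{Ma} and Li and Zhang \cite{LZ}, Khuri, Marques and Schoen \cite{KMS} proved compactness for $n\le24$, the round sphere excepted.
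Brendle \cite{Br} and Brendle and Marques \cite{BM} found counterexamples for $n\ge25$.
The case $\ga=1/2$ corresponds to the boundary Yamabe problem.
There, compactness for nowhere umbilic boundaries is due to Almaraz \cite{Al} if $n\ge6$; see \cite{KMW4} for lower dimensions and \cite{GKMW} for general boundaries.
For arbitrary $\ga\in(0,1)$, Kim, Musso and Wei showed that compactness can fail in high dimensions \cite{KMW3}.
In \cite{KMW}, they proved the following theorem in a smaller range of dimensions.

Throughout, $\rho$ is the geodesic defining function of $\bh$, so that $\bg=\rho^2g^+$ equals $d\rho^2+h_\rho$ near $M$ with $h_0=\bh$, and $\pi$ is the second fundamental form of $M$ in $(\ox,\bg)$.

\begin{thm}\label{thm_main}
Let $\ga\in(0,1)$ and $n\ge4$. Suppose that
\begin{gather}
\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\ga^2,\label{eq_eig}\\
\Lambda^\ga(M,[\bh]):=\inf_{u\in H^\ga(M)\setminus\{0\}}\frac{\int_MuP^\ga_{\bh}u\,dv_{\bh}}{\|u\|_{L^{p_*+1}(M)}^2}>0,\label{eq_pos}\\
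R[g^+]+n(n+1)=o(\rho^2)\quad\text{as }\rho\to0,\text{ uniformly on }M,\label{eq_hyp}
\end{gather}
and that $\pi$ has no zero on $M$.
Then for each $\varepsilon_0>0$ there is $C=C(X,g^+,\bh,\ga,\varepsilon_0)$ such that every solution $u\in H^\ga(M)$ of \eqref{eq_Y} with $1+\varepsilon_0\le p\le p_*$ satisfies
\[C^{-1}\le u\le C\quad\text{and}\quad\|u\|_{C^2(M)}\le C.\]
\end{thm}

\begin{rmk}\label{rmk_main}
(1) Theorem 1.1 of \cite{KMW} requires $n\ge7$ for $\ga\le\sqrt{1/19}$, $n\ge6$ for $\ga\le1/2$, $n\ge5$ for $\ga\le\sqrt{5/11}$, and $n\ge4$ otherwise.

\medskip\noindent
(2) The spectral hypothesis is printed in \cite{KMW} with $(n-1)^2/4$ in place of $n^2/4$.
We read this as a misprint, because \eqref{eq_eig} is the condition used there.
Indeed, \cite[Proposition 2.1(2)]{KMW} draws from the hypothesis a positive solution of $-\Delta_{g^+}v=(n^2/4-\ga^2)v$.
Such a solution exists only if $\lambda_1\ge n^2/4-\ga^2$, and in the case of equality $P^\ga_{\bh}$ is undefined.

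We need \eqref{eq_eig} only to know that the extension of $u$ to $X$ (Proposition \ref{prop_ext}) is nonnegative.
Whenever $P^\ga_{\bh}$ is defined, our results hold with no bound on $\lambda_1$ for all solutions with nonnegative extension.
These are the solutions analyzed in \cite{KMW}, and we claim nothing about others.
\end{rmk}

The upper bound in Theorem \ref{thm_main} comes from the next result, which contains \cite[Theorem 1.3]{KMW}.

\begin{thm}[Vanishing of the second fundamental form]\label{thm_van}
Let $\ga\in(0,1)$ and $n\ge4$, and assume \eqref{eq_eig} and \eqref{eq_hyp}.
Let $u_m$ be smooth solutions of \eqref{eq_Y} with exponents $p_m\in[1+\varepsilon_0,p_*]$.
If $y_m\to y_0$ in $M$ and $u_m(y_m)\to\infty$, then $\pi(y_0)=0$.
\end{thm}

The proof in \cite{KMW} follows Schoen's scheme.
It derives sharp pointwise expansions at isolated simple blow-up points, inserts them in Pohozaev's identity, and then excludes towers and clusters of bubbles.
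For a degenerate equation, this requires Green's functions, a B\^ocher theorem, a Hopf lemma and weighted estimates of second derivatives.
None of these steps or tools appears below.
For the degenerate equation, we use only the energy, H\"older and Harnack estimates.

We rescale so that the solutions converge locally to one bubble $W$, and we linearize the equation at $W$.
The nonlinear remainder is nonnegative by convexity, while the derivative $Z$ of $W$ under dilations is negative far from the origin.
We test the equation with a function which is close to $Z$ and solves the linearized equation exactly outside a fixed ball.
The whole region outside that ball then has a known sign.
This choice of test function, together with the use of convexity, is due to Han, Jiang, Wang, Xiong and Zhang \cite{HJWXZ}, who used it to bound solutions of the Yamabe equation near an isolated singularity.
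Their argument relies on pointwise bounds for the correction terms of \cite{KMS}, on Green's functions, and on a lower bound for an outer boundary flux.
The following two observations let us work without these.
\begin{itemize}
\item[-] The difference between the solution and the bubble is the sum of a function with small energy and a nonnegative function.
One inequality (Proposition \ref{prop_key}) shows that the second function and $p_*-p_m$ are negligible, and also gives the obstruction to blow-up.
\item[-] The first-order correction of the bubble need not be constructed. It appears as a weak limit, and a scaling argument identifies its contribution with the minimum of a quadratic functional (Lemma \ref{lemma_scale}).
\end{itemize}
That this contribution has a sign because the bubble has Morse index one is known; see \cite{Al,KMW}.
The sign alone gives the dimensions in Remark \ref{rmk_main} (1).
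We reach all $n\ge4$ by inserting a trial function, an idea taken from the existence theory of Marques \cite{Ma2} and Kim, Musso and Wei \cite{KMW2}.
A compactness statement of this kind was announced in Remark 1.2(5) of the arXiv version of \cite{KMW2}.

\medskip
Section \ref{sec_pre} collects the facts we quote and expands the metric.
In Section \ref{sec_blow} we select a bubble and estimate its error.
Section \ref{sec_lin} contains the main inequality.
Theorems \ref{thm_van} and \ref{thm_main} are proved in Sections \ref{sec_van} and \ref{sec_main}.
Appendix \ref{sec_reg} records standard elliptic estimates, and Appendix \ref{sec_int} evaluates the integrals.
No result of \cite{KMW} or \cite{HJWXZ} is used.

\bigskip\noindent\textbf{Notations.}

\smallskip\noindent - We put $a=n-2\ga$. Since $n\ge4$, we have $a>2$.

\smallskip\noindent - Points of $\mr^{n+1}_+$ are written $x=(\bx,t)$. We set $B_R=\{|x|<R,\ t>0\}$ and $B_R'=\{\bx\in\mr^n:|\bx|<R\}$.
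A function is \emph{radial} if it depends only on $|\bx|$ and $t$. Repeated indices $i,j$ are summed from $1$ to $n$, and $U_\pm=\max\{\pm U,0\}$.

\smallskip\noindent - We set $d\mu=\kappa_\ga t^{1-2\ga}dx$ with $\kappa_\ga=2^{2\ga-1}\Gamma(\ga)/\Gamma(1-\ga)$.
Unless a domain is shown, integrals in $d\mu$ are over $\mr^{n+1}_+$. Integrals in $d\bx$ are over $\mr^n$ and refer to traces.

\smallskip\noindent - $\mcd$ is the completion of $C_c^\infty(\overline{\mr^{n+1}_+})$ for the product $\la U,\vp\ra=\int\nabla U\cdot\nabla\vp\,d\mu$, with norm $\|\cdot\|$.
We use freely the trace and Hardy inequalities
\[\|\vp\|_{L^{p_*+1}(\mr^n)}^2+\int|x|^{-2}\vp^2\,d\mu\le C\|\vp\|^2.\]
We also write $\|U\|_*^2=\int(|x|^2|\nabla U|^2+U^2)\,d\mu$ and $U_\lambda(x)=\lambda^{a/2}U(\lambda x)$ for $\lambda>0$.

\section{Preliminaries}\label{sec_pre}
\subsection{Geometric background}\label{subsec_geo}
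Near $M$, write $t=\rho$ and $J=(\det h_t/\det h_0)^{1/2}$.
The formulas for the scalar curvature under a conformal change and in Fermi coordinates give
\[R[g^+]+n(n+1)=2nt\,\pa_t\log J+t^2\Big(R[h_t]-2\pa_t^2\log J-(\pa_t\log J)^2-\tfrac14|\pa_th_t|^2\Big).\]
By \eqref{eq_hyp}, the coefficients of $t$ and $t^2$ vanish. Since $\pi=-\frac12\pa_th_t|_{t=0}$, this means that on $M$
\begin{equation}\label{eq_J}
\operatorname{tr}\pi=0,\qquad J=1+J_2t^2+O(t^3),\qquad J_2=\frac{|\pi|^2-R[\bh]}{4(n-1)}.
\end{equation}
We can therefore apply the extension theorem of Chang and Gonz\'alez \cite{CG}; see also \cite{CS,GQ}.

\begin{prop}\label{prop_ext}
Let $L^+=-\Delta_{g^+}-(n^2/4-\ga^2)$ have trivial $L^2$-kernel, and let $\operatorname{tr}\pi=0$.
Each $u\in H^\ga(M)$ is the trace of a unique $U\in W^{1,2}(X;\rho^{1-2\ga})$ with $L^+(\rho^{a/2}U)=0$.
For all $\vp$ in this space,
\begin{equation}\label{eq_ext}
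\kappa_\ga\int_X\big(\rho^{1-2\ga}\,\bg(\nabla U,\nabla\vp)+EU\vp\big)\,dv_{\bg}=\int_M\vp\,P^\ga_{\bh}u\,dv_{\bh}.
\end{equation}
Here $E=\rho^{-1-\ga-n/2}L^+\rho^{a/2}$, which equals $-\frac a2t^{-2\ga}\pa_t\log J$ near $M$.
\end{prop}

On functions $\vp$ with zero trace, the quadratic form in \eqref{eq_ext} is $\kappa_\ga$ times that of $L^+$ at $\rho^{a/2}\vp$.
It is positive by \eqref{eq_eig}. Testing with $U_-$ thus shows that $u\ge0$ implies $U\ge0$.

Fix $y_0\in M$. Choose a smooth $f>0$ with $f(y_0)=1$ such that the Ricci tensor of $f^{4/a}\bh$ vanishes at $y_0$ \cite[Section 5]{LP}.
In the proof of Theorem \ref{thm_van}, we replace $\bh$ by $f^{4/a}\bh$ and $u$ by $u/f$.
By conformal covariance, the equation becomes $P^\ga_{\bh}u=f^{p-p_*}u^p$.
The function $\rho^{a/2}U$ and condition \eqref{eq_hyp} do not change. Neither does the zero set of $\pi$, because $\pi$ is trace-free for both metrics.

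Take normal coordinates at $y_0$. There $\sqrt{\det\bh}=1+O(|\bx|^3)$, and we replace $x_1$ by $\int_0^{x_1}\sqrt{\det\bh}\,dx_1=x_1+O(|\bx|^4)$.
In the new coordinates, $\det\bh=1$ and the second-order Taylor polynomial of $\bh$ at $y_0=0$ is unchanged.
For $\vp$ supported near $0$, the extension of a solution satisfies
\begin{equation}\label{eq_loc}
\int(A\nabla U\cdot\nabla\vp+cU\vp)\,d\mu=\int f^{p-p_*}U^p\vp\,d\bx,\qquad
A=J\begin{pmatrix}h_t^{-1}&0\\0&1\end{pmatrix},\quad c=-\frac{a\,\pa_tJ}{2t}.
\end{equation}
Both $A$ and $c$ are smooth. Let $A^{(k)}$ be the term of degree $k$ in the Taylor expansion of $A$ at $0$, and set
\[T_1(U,\vp)=\int A^{(1)}\nabla U\cdot\nabla\vp\,d\mu,\qquad T_2(U,\vp)=\int\big(A^{(2)}\nabla U\cdot\nabla\vp+c(0)U\vp\big)\,d\mu.\]
Then $|T_1(U,\vp)|\le C\|U\|_*\|\vp\|$ and $|T_2(U,\vp)|\le C\|U\|_*\|\vp\|_*$.

\begin{lemma}\label{lemma_T}
Let $\pi=\pi(y_0)$ and $J_2=|\pi|^2/(4(n-1))$.
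Then $T_1(U,\vp)=2\int t\,\pi_{ij}\pa_iU\pa_j\vp\,d\mu$, which vanishes if $U$ and $\vp$ are radial. For radial $U$,
\[T_2(U,U)=\int\Big(J_2t^2|\nabla U|^2+\frac{2(|\pi|^2-J_2)}n\,t^2|\nabla_{\bx}U|^2-aJ_2U^2\Big)d\mu.\]
\end{lemma}
\begin{proof}
Write $h_t^{-1}=I+2t\pi+G_2(\bx)+tG_1(\bx)+t^2G_0+O(|x|^3)$, with $G_k$ homogeneous of degree $k$.
For radial $U$, the vector $\nabla_{\bx}U$ is parallel to $\bx$.
So $G_2$ does not contribute, by the Gauss lemma, and $G_1$ does not contribute, by parity.
Expanding $\log\det h_t^{-1}=-2\log J$ at $\bx=0$ gives $\operatorname{tr}G_0=2|\pi|^2-2J_2$.
Now use \eqref{eq_J} and average over the spheres $|\bx|=\text{const}$.
\end{proof}

\subsection{The bubble and its properties}
Let $w=\alpha_{n,\ga}(1+|\bx|^2)^{-a/2}$, where $\alpha_{n,\ga}>0$ is chosen so that $(-\Delta)^\ga w=w^{p_*}$.
The \emph{bubble} $W\in\mcd$ is its Caffarelli--Silvestre extension \cite{CS}.
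It is radial, it satisfies $\la W,\vp\ra=\int w^{p_*}\vp\,d\bx$ for $\vp\in\mcd$, and for some constants $c_1,c_2>0$,
\begin{equation}\label{eq_W}
W(x)=c_1\int\frac{t^{2\ga}w(y)}{|x-(y,0)|^{n+2\ga}}\,dy=c_2\int\frac{w^{p_*}(y)}{|x-(y,0)|^a}\,dy.
\end{equation}
The first formula shows that $\nabla_{\bx}W$ and $t\pa_tW$ are bounded. Put
\[Z=\pa_\lambda W_\lambda|_{\lambda=1},\qquad z=Z(\cdot,0)=\frac a2\,\frac{1-|\bx|^2}{1+|\bx|^2}\,w,\qquad b=p_*w^{p_*-1},\]
and $\mcl(U,\vp)=\la U,\vp\ra-\int bU\vp\,d\bx$. We quote two known results.

\begin{lemma}\label{lemma_W}
\textnormal{(1) [Classification; \cite[Theorem 1.8, Remark 1.9]{JLX}]}
Let $1<p\le p_*$. Suppose that $V\ge0$, $V\not\equiv0$, has locally finite energy and that $\la V,\vp\ra=\int V^p\vp\,d\bx$ for all $\vp\in C_c^\infty(\overline{\mr^{n+1}_+})$.
Then $p=p_*$, and $V$ is a translate in $\bx$ of some $W_\lambda$.

\smallskip\noindent\textnormal{(2) [Spectrum; \cite{CFW,DDS}]}
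The kernel of $\mcl$ in $\mcd$ is spanned by $Z,\pa_1W,\dots,\pa_nW$. Moreover, $\mcl(\vp,\vp)\ge0$ if $\int w^{p_*}\vp\,d\bx=0$.
\end{lemma}

Let $e_0=0$, and let $e_1,\dots,e_n$ be the standard basis of $\mr^n$. The formulas for $w$ and $z$ show that
\begin{equation}\label{eq_diag}
\text{the values of }z,\pa_1w,\dots,\pa_nw\text{ at }e_0,\dots,e_n\text{ form an invertible diagonal matrix.}
\end{equation}

\begin{lemma}\label{lemma_dec}
We have $Z(x)<0$ for large $|x|$. For $U\in\{W,Z\}$ and $R\ge1$,
\[|U|\le C(1+|x|)^{-a},\qquad\int_{|x|>R}|\nabla U|^2\,d\mu\le CR^{-a},\qquad\|U\|_*<\infty.\]
\end{lemma}
\begin{proof}
By \eqref{eq_W}, $U$ is the potential of $g=w^{p_*}$ or $g=bz$.
In both cases $|g|\le C(1+|\bx|)^{-n-2\ga}$, so $|x|^aU(x)\to c_2\int g\,d\bx$ as $|x|\to\infty$.
Differentiating $\int w_\lambda^{p_*}d\bx=\lambda^{-a/2}\int w^{p_*}d\bx$ gives $\int bz\,d\bx<0$.
This proves the pointwise claims.
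For the gradient bound, test the equation of $U$ with $\chi^2U$, where $\chi=0$ on $B_{R/2}$, $\chi=1$ outside $B_R$ and $|\nabla\chi|\le C/R$.
Finally, $\|U\|_*<\infty$ follows by summing over dyadic annuli, since $a>2$.
\end{proof}

\section{Blow-up analysis}\label{sec_blow}
In Sections \ref{sec_blow}--\ref{sec_van}, we assume the hypotheses of Theorem \ref{thm_van} and use the coordinates of Subsection \ref{subsec_geo}.
Let $U_m\ge0$ be the extension of $u_m$, and let $\delta_m=p_*-p_m\ge0$.
We pass to subsequences freely and take $m$ large.
Locally uniform convergence refers to the closed half-space.

\subsection{Selection of a bubble}
For $y\in\mr^n$ near $0$, let $K_y=(\bh_{ij}(y))^{-1/2}$, so that $K_0=I$ and $\det K_y=1$.
Let $A^y$ and $c^y$ be the coefficients of \eqref{eq_loc} in the chart $x\mapsto(y+K_y\bx,t)$. They are smooth in $(y,x)$, and $A^y(0)=I$.
The function
\[U_m^{y,\ep}(x)=\ep^{2\ga/(p_m-1)}\,U_m(y+\ep K_y\bx,\ep t)\]
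solves \eqref{eq_loc} with $A$, $c$ and $f$ replaced by $A^y(\ep x)$, $\ep^2c^y(\ep x)$ and $f(y+\ep K_y\bx)$.

\begin{lemma}\label{lemma_sel}
We have $\delta_m\to0$. After changing the points $y_m\to0$, we can find $\ep_m\to0$ such that $V_m=U_m^{y_m,\ep_m}$ satisfies
\begin{equation}\label{eq_norm}
V_m\to W\ \text{locally uniformly},\qquad V_m(e_i)=W(e_i)\quad\text{for }0\le i\le n.
\end{equation}
\end{lemma}
\begin{proof}
We begin with the usual point selection. Let $\omega_m=u_m^{(p_m-1)/(2\ga)}$ and $r_m=\omega_m(y_m)^{-1/2}\to0$.
Let $y_m'$ maximize $(r_m-|y-y_m|)\,\omega_m(y)$ over $|y-y_m|\le r_m$.
Put $d_m=r_m-|y_m'-y_m|$ and $\ep_m=1/\omega_m(y_m')$.
Then $d_m/\ep_m\ge1/r_m\to\infty$, and $\omega_m(y)\le2/\ep_m$ for $|y-y_m'|\le d_m/2$.
Hence $V=U_m^{y_m',\ep_m}$ satisfies $V(0)=1$, and $V^{p_m-1}\le2^{2\ga}$ on balls that exhaust $\mr^n$.
By Lemma \ref{lemma_reg}, these functions converge locally uniformly to a solution of the problem in Lemma \ref{lemma_W} (1).
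Thus $\delta_m\to0$ and the limit is a translate of some $W_\lambda$.
Moving $y_m'$ by $O(\ep_m)$ and multiplying $\ep_m$ by a constant, we obtain $y_m$ and $\ep_m$ for which the limit is $W$.

For $(\lambda,q)$ near $(1,0)\in\mr\times\mr^n$, we now have, uniformly,
\[\big(U_m^{y_m+\ep_mq,\,\lambda\ep_m}(e_i)-w(e_i)\big)_{i=0}^n\longrightarrow\big(\lambda^{a/2}w(q+\lambda e_i)-w(e_i)\big)_{i=0}^n.\]
By \eqref{eq_diag}, the limit map has a nondegenerate zero at $(1,0)$.
By Brouwer's degree, the continuous maps on the left have zeros $(\lambda_m,q_m)\to(1,0)$.
Replace $(y_m,\ep_m)$ by $(y_m+\ep_mq_m,\lambda_m\ep_m)$.
\end{proof}

\subsection{The error of the bubble}
Since $a>2$, we can choose radii $R_m$ with
\[\ep_mR_m\to0\quad\text{and}\quad R_m^{-a}=o(\ep_m^2).\]
Let $\mcd_m$ consist of the functions in $\mcd$ that vanish outside $B_{R_m}$.
With $A_m=A^{y_m}(\ep_m\cdot)$ and $c_m=\ep_m^2c^{y_m}(\ep_m\cdot)$, the equation of $V_m$ reads
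\begin{equation}\label{eq_V}
\mcq_m(V_m,\vp):=\int_{B_{R_m}}(A_m\nabla V_m\cdot\nabla\vp+c_mV_m\vp)\,d\mu=\int f_mV_m^{p_m}\vp\,d\bx\quad\text{for }\vp\in\mcd_m.
\end{equation}
Here $f_m=f(y_m+\ep_mK_{y_m}\bx)^{-\delta_m}$. Uniformly on $B_{R_m}$, we have $f_m=1+o(\delta_m)$ and
\begin{equation}\label{eq_A}
\begin{gathered}
A_m=I+\ep_mA_m^{(1)}+\ep_m^2A^{(2)}+o(\ep_m^2|x|^2),\\
A_m^{(1)}=A^{(1)}+o(|x|),\qquad c_m=\ep_m^2(c(0)+o(1)).
\end{gathered}
\end{equation}
The linear term $A_m^{(1)}$ of $A^{y_m}$ has only a tangential block.
This block is the trace-free matrix $2t\pi(y_m)$ plus a matrix linear in $\bx$. Therefore
\begin{equation}\label{eq_sym}
\int A_m^{(1)}\nabla U\cdot\nabla\vp\,d\mu=0\quad\text{for radial }U,\vp\in\mcd_m.
\end{equation}

Let $0\le\chi_m\le1$ be a smooth function of $|x|$ with $\chi_m=1$ on $B_{R_m/2}$, $\chi_m=0$ outside $B_{R_m}$ and $|\nabla\chi_m|\le C/R_m$.
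Put $W_m=\chi_mW$, $Z_m=\chi_mZ$ and $b_m=p_mf_mW_m^{p_m-1}$ on $\mr^n$.
The error of $W_m$ and the linearized form are
\[\mce_m(\vp)=\mcq_m(W_m,\vp)-\int f_mW_m^{p_m}\vp\,d\bx,\qquad\mcl_m(U,\vp)=\mcq_m(U,\vp)-\int b_mU\vp\,d\bx.\]

\begin{lemma}\label{lemma_err}
There is $c_*>0$ such that, uniformly for $\vp\in\mcd_m$,
\begin{align}
\mce_m(\vp)&=\ep_mT_1(W,\vp)+\big(o(\ep_m)+O(\delta_m)\big)\|\vp\|,\label{eq_e1}\\
\mcl_m(Z_m,\vp)&=\ep_mT_1(Z,\vp)+\big(o(\ep_m)+O(\delta_m)\big)\|\vp\|,\label{eq_e2}\\
\mce_m(Z_m)&=-\ep_m^2\big(T_2(W,W)+o(1)\big)+\delta_m\big(c_*+o(1)\big).\label{eq_e3}
\end{align}
\end{lemma}
\begin{proof}
Let $\mcq_m'=\mcq_m-\la\cdot,\cdot\ra$. The equations of $W$ and $Z$ give
\begin{align}
\mce_m(\vp)&=\mcq_m'(W_m,\vp)+\la W_m-W,\vp\ra+\int(w^{p_*}-f_mW_m^{p_m})\vp\,d\bx,\label{eq_split}\\
\mcl_m(Z_m,\vp)&=\mcq_m'(Z_m,\vp)+\la Z_m-Z,\vp\ra+\int(bz-b_mZ_m)\vp\,d\bx.\nonumber
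\end{align}
We treat the three terms in turn, with $U\in\{W,Z\}$.

\emph{The metric.} We have $\|\chi_mU-U\|_*\to0$.
By Hardy's inequality, $|\int c_m\chi_mU\vp\,d\mu|\le C\ep_m^2R_m\|\vp\|$.
So \eqref{eq_A} gives $\mcq_m'(\chi_mU,\vp)=\ep_mT_1(U,\vp)+o(\ep_m)\|\vp\|$.
Together with \eqref{eq_sym}, it also gives $\mcq_m'(W_m,Z_m)=\ep_m^2(T_2(W,Z)+o(1))$.
Differentiating $T_2(W_\lambda,W_\lambda)=\lambda^{-2}T_2(W,W)$, we find $T_2(W,Z)=-T_2(W,W)$.

\emph{The cut-off.} The function $\chi_mU-U$ is supported in $|x|\ge R_m/2$.
By Lemma \ref{lemma_dec}, $\|\chi_mU-U\|\le CR_m^{-a/2}=o(\ep_m)$ and $|\la W_m-W,Z_m\ra|\le CR_m^{-a}=o(\ep_m^2)$.

\emph{The exponent.} We measure the coefficients of $\vp$ in $L^{2n/(n+2\ga)}(\mr^n)$, the dual of $L^{p_*+1}(\mr^n)$.
For $|\bx|\ge R_m/2$, both are $O(|\bx|^{-n})$.
This part has norm $O(R_m^{-a/2})$, and its integral against $Z_m$ is $O(R_m^{-a})$.
For $|\bx|<R_m/2$, both are bounded by $C\delta_m(1+|\bx|)^{-n}$, and $w^{p_*}-f_mw^{p_m}=\delta_m(w^{p_*}\log w+o(1))$ pointwise.
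Dominated convergence now gives the lemma with
\[c_*=\int w^{p_*}z\log w\,d\bx=\frac1{p_*+1}\,\frac d{d\lambda}\Big|_{\lambda=1}\int w_\lambda^{p_*+1}\log w_\lambda\,d\bx=\frac a{2(p_*+1)}\int w^{p_*+1}d\bx.\]
Here we used that $\int w_\lambda^{p_*+1}d\bx$ does not depend on $\lambda$.
\end{proof}

\section{Linear theory and the main inequality}\label{sec_lin}
\subsection{A decomposition}
Fix $R_0$ so large that $Z<0$ on the closed half-sphere $|x|=R_0$ and $\int_{|\bx|>R_0}b\vp^2d\bx\le\frac14\|\vp\|^2$ for all $\vp\in\mcd$.
This is possible by Lemma \ref{lemma_dec} and because $b\in L^{n/(2\ga)}(\mr^n)$.
Write $B'=B_{R_0}'$. We remove the potential on $B'$ from the linearized form and set
\[\mcb_m(U,\vp)=\mcl_m(U,\vp)+\int_{B'}b_mU\vp\,d\bx.\]
By \eqref{eq_A} and Hardy's inequality, $\mcq_m(\vp,\vp)=(1+o(1))\|\vp\|^2$ on $\mcd_m$. Also $b_m\to b$ in $L^{n/(2\ga)}(\mr^n)$. Hence
\begin{equation}\label{eq_coer}
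\mcb_m(\vp,\vp)\ge\tfrac12\|\vp\|^2\quad\text{for }\vp\in\mcd_m.
\end{equation}

Let $\Phi_m=V_m-W_m$. Since $s\mapsto s^{p_m}$ is convex,
\[N_m:=f_m(V_m^{p_m}-W_m^{p_m})-b_m\Phi_m\ge0\quad\text{on }B_{R_m}'.\]
Equation \eqref{eq_V} says that $\mcl_m(\Phi_m,\vp)=\int N_m\vp\,d\bx-\mce_m(\vp)$.
We split $\Phi_m=\Theta_m+S_m$ so that, for all $\vp\in\mcd_m$,
\begin{align}
\mcb_m(\Theta_m,\vp)&=\int_{B'}b_m\Phi_m\vp\,d\bx-\mce_m(\vp),\qquad\Theta_m\in\mcd_m,\label{eq_Th}\\
\mcb_m(S_m,\vp)&=\int N_m\vp\,d\bx.\label{eq_S}
\end{align}
By \eqref{eq_coer}, the first equation defines $\Theta_m$, and the second then follows.
Just outside $B_{R_m}$ we have $S_m=V_m\ge0$, so $(S_m)_-\in\mcd_m$. Testing \eqref{eq_S} with this function gives
\[S_m\ge0.\]

\subsection{The test function}
For $\eta\ge0$, let $\zeta_{m,\eta}\in\mcd_m$ solve
\begin{equation}\label{eq_zeta}
\mcb_m(\zeta_{m,\eta},\vp)=\int_{B'}(b_mz+\eta)\vp\,d\bx\quad\text{for }\vp\in\mcd_m.
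\end{equation}

\begin{lemma}\label{lemma_zeta}
We have $\zeta_{m,0}\to Z$ locally uniformly.
There is $\eta_0>0$ such that, for $0\le\eta\le\eta_0$ and large $m$, $|\zeta_{m,\eta}|\le C$ in $B_{R_0}$ and $\zeta_{m,\eta}\le0$ outside $B_{R_0}$.
\end{lemma}
\begin{proof}
Since $\mcb_m(\zeta_{m,0}-Z_m,\vp)=-\mcl_m(Z_m,\vp)$, \eqref{eq_e2} and \eqref{eq_coer} give $\zeta_{m,0}\to Z$ in $\mcd$.
By the H\"older estimate of Lemma \ref{lemma_reg}, the convergence is locally uniform.
In the same way, $|\zeta_{m,\eta}-\zeta_{m,0}|\le C\eta$ on $\overline{B_{R_0}}$.
So $\zeta_{m,\eta}<0$ on $|x|=R_0$ if $\eta$ is small.
Then $\vp=(\zeta_{m,\eta})_+\mathbf 1_{\{|x|>R_0\}}$ belongs to $\mcd_m$, and \eqref{eq_zeta} gives $\mcb_m(\vp,\vp)=0$. Hence $\vp=0$.
\end{proof}

\begin{prop}\label{prop_key}
For $0\le\eta\le\eta_0$ and $R_0\le R\le R_m$,
\begin{equation}\label{eq_key}
\mce_m(Z_m)+\mcl_m(Z_m,\Theta_m)+\eta\int_{B'}S_m\,d\bx\le\int_{B_R'}N_m\zeta_{m,\eta}\,d\bx.
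\end{equation}
\end{prop}
\begin{proof}
Write $\zeta=\zeta_{m,\eta}$. Taking $\vp=Z_m$ in \eqref{eq_Th}, we get
\[\mce_m(Z_m)+\mcl_m(Z_m,\Theta_m)=\int_{B'}b_mzS_m\,d\bx.\]
Let $G=(1-\chi_m)V_m\ge0$. The function $S_m-G$ belongs to $\mcd_m$ and equals $S_m$ on $B'$.
By \eqref{eq_zeta} and \eqref{eq_S}, the left-hand side of \eqref{eq_key} therefore equals
\[\int_{B'}(b_mz+\eta)S_m\,d\bx=\mcb_m(\zeta,S_m-G)=\int N_m\zeta\,d\bx-\mcb_m(\zeta,G).\]
Since $N_m\zeta\le0$ outside $B'$, it remains to show that $\mcb_m(\zeta,G)\ge0$.

This is the weak form of the sign of the normal derivative of $\zeta$ on $|x|=R_m$.
Let $\theta_k=\min\{1,k\zeta_-\}$.
The function $G\theta_k$ lies in $\mcd_m$ and vanishes on $B'$, so $\mcb_m(\zeta,G\theta_k)=0$.
In this identity, the term containing $\nabla\theta_k$ is
\[\int G\,A_m\nabla\zeta\cdot\nabla\theta_k\,d\mu=-k\int_{\{-1/k<\zeta<0\}}G\,A_m\nabla\zeta\cdot\nabla\zeta\,d\mu\le0.\]
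The sum of the other terms is thus nonnegative.
It tends to $\mcb_m(\zeta,G)$ as $k\to\infty$, because $\zeta\le0$ on the support of $G$, $\theta_k\to\mathbf 1_{\{\zeta<0\}}$, and $\nabla\zeta=0$ almost everywhere on $\{\zeta=0\}$.
\end{proof}

\section{Vanishing of the second fundamental form}\label{sec_van}
For $\vp\in\mcd$, let $\bar\vp$ be its average over the rotations of $\bx$, and let $\mcd^\circ=\{\vp\in\mcd:\bar\vp=0\}$. Define
\begin{equation}\label{eq_m}
\mfm=\inf_{\vp\in\mcd^\circ}\big(\mcl(\vp,\vp)+2T_1(W,\vp)\big)\le0.
\end{equation}

\begin{lemma}\label{lemma_scale}
Let $\Psi\in\mcd$ be continuous, with $\Psi(0)=0$ and $\mcl(\Psi,\vp)=-T_1(W,\vp)$ for all $\vp\in\mcd$. Then
\[\frac{p_*(p_*-1)}2\int w^{p_*-2}z\Psi^2\,d\bx-T_1(Z,\Psi)=\mfm.\]
\end{lemma}
\begin{proof}
By Lemma \ref{lemma_T}, $\mcl(\bar\Psi,\vp)=\mcl(\Psi,\bar\vp)=-T_1(W,\bar\vp)=0$ for all $\vp$.
So $\bar\Psi$ is a radial element of the kernel of $\mcl$, that is, a multiple of $Z$.
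As $\bar\Psi(0)=0$, we get $\Psi\in\mcd^\circ$.
By Lemma \ref{lemma_W} (2), $\mcl$ is nonnegative on $\mcd^\circ$. Hence $\Psi$ attains the infimum in \eqref{eq_m}.

Now let
\[F(\lambda,\vp)=\|\vp\|^2-p_*\int w_\lambda^{p_*-1}\vp^2\,d\bx+2T_1(W_\lambda,\vp).\]
A change of variables gives $F(\lambda,\lambda^{-1}\vp_\lambda)=\lambda^{-2}F(1,\vp)$.
Dilations preserve $\mcd^\circ$, so $F(\lambda,\Psi)\ge\lambda^{-2}\mfm$ for all $\lambda>0$, with equality at $\lambda=1$.
Hence $\pa_\lambda F(1,\Psi)=-2\mfm$, which is the assertion.
The differentiation is justified by $|z|\le Cw$ and $\|Z\|_*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_van}]
Let
\[\sigma_m=\ep_m+\delta_m+\sup_{B'}|\Phi_m|.\]
By Lemma \ref{lemma_sel}, $\sigma_m\to0$ and, locally uniformly on $\mr^n$,
\begin{equation}\label{eq_N}
N_m=\Big(\frac{p_*(p_*-1)}2\,w^{p_*-2}+o(1)\Big)\Phi_m^2.
\end{equation}

\step{Step 1 (Estimate of $\Theta_m$).}
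From \eqref{eq_Th}, \eqref{eq_coer} and \eqref{eq_e1} we get $\|\Theta_m\|\le C\sigma_m$.
Fix $R\ge R_0$. By \eqref{eq_split}, for $\vp$ supported in $\overline{B_{2R}}$,
\[\mce_m(\vp)=\int\big((A_m-I)\nabla W\cdot\nabla\vp+c_mW\vp\big)\,d\mu+\int(w^{p_*}-f_mw^{p_m})\vp\,d\bx.\]
The three coefficients are $O(\sigma_m)$ in $L^\infty$ on $\overline{B_{2R}}$.
For the last component of $(A_m-I)\nabla W$, this holds because $J=1+O(t^2)$ and $t\pa_tW$ is bounded.
Lemma \ref{lemma_reg}, applied to \eqref{eq_Th}, now gives $\|\Theta_m\|_{C^\alpha(\overline{B_R})}\le C(R)\sigma_m$ for some $\alpha=\alpha(R)>0$.

\step{Step 2 (Estimate of $\delta_m$ and $S_m$).}
Use \eqref{eq_key} with $\eta=\eta_0$ and $R=R_0$.
The right-hand side is $O(\sigma_m^2)$ by \eqref{eq_N}, and $\mcl_m(Z_m,\Theta_m)=O(\sigma_m^2)$ by \eqref{eq_e2}.
So \eqref{eq_e3} yields
\begin{equation}\label{eq_dS}
\delta_m+\int_{B'}S_m\,d\bx\le C\sigma_m^2.
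\end{equation}
By \eqref{eq_N}, we can write $N_m=\nu_mS_m+\nu_m\Theta_m$ with $\nu_m\to0$ locally uniformly.
Thus \eqref{eq_S} is a linear equation for $S_m\ge0$ on $B_{2R}$, with bounded coefficients and boundary datum $\nu_m\Theta_m=o(\sigma_m)$.
The Harnack inequality and \eqref{eq_dS} give
\[\sup_{B_R}S_m\le C(R)\big(\inf_{B'}S_m+o(\sigma_m)\big)=o(\sigma_m).\]

\step{Step 3 (The first-order term).}
By Steps 1 and 2, along a subsequence, $\Theta_m/\sigma_m$ converges weakly in $\mcd$ to some $\Psi$, and $\Phi_m/\sigma_m\to\Psi$ locally uniformly.
Also $\delta_m/\sigma_m\to0$ and $\ep_m/\sigma_m\to\tau\in[0,1]$.
Passing to the limit in \eqref{eq_Th}, in \eqref{eq_norm} and in the definition of $\sigma_m$, we obtain
\[\mcl(\Psi,\cdot)=-\tau\,T_1(W,\cdot)\ \text{ on }\mcd,\qquad\Psi(e_0)=\dots=\Psi(e_n)=0,\qquad\tau+\sup_{B'}|\Psi|=1.\]
If $\tau=0$, then Lemma \ref{lemma_W} (2) and \eqref{eq_diag} force $\Psi=0$, against the last identity.
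So $\tau>0$. We rename $\Psi/\tau$ as $\Psi$.
It is then the limit of $\Theta_m/\ep_m$ and $\Phi_m/\ep_m$, and it satisfies the hypotheses of Lemma \ref{lemma_scale}.

\step{Step 4 (Conclusion).}
Use \eqref{eq_key} with $\eta=0$ and a fixed $R\ge R_0$.
Discard the nonnegative term $\delta_m(c_*+o(1))$ in \eqref{eq_e3}, divide by $\ep_m^2$, and let $m\to\infty$.
By \eqref{eq_e2}, \eqref{eq_N} and Lemma \ref{lemma_zeta},
\[-T_2(W,W)+T_1(Z,\Psi)\le\frac{p_*(p_*-1)}2\int_{B_R'}w^{p_*-2}z\Psi^2\,d\bx.\]
The integrand is bounded in absolute value by $Cb\Psi^2\in L^1(\mr^n)$, so we may let $R\to\infty$. Lemma \ref{lemma_scale} then gives
\[T_2(W,W)+\mfm\ge0.\]
By Proposition \ref{prop_int}, this is possible only if $\pi(y_0)=0$.
\end{proof}

\section{Proof of the compactness theorem}\label{sec_main}
\begin{proof}[Proof of Theorem \ref{thm_main}]
All solutions are smooth by Lemma \ref{lemma_smooth}.
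Since $M$ is compact and $\pi$ has no zero, Theorem \ref{thm_van} gives a uniform bound $u\le C$. Next,
\[\Lambda^\ga(M,[\bh])\,\|u\|_{L^{p_*+1}}^2\le\int_Mu^{p+1}dv_{\bh}\le C(\max_Mu)^{p-1}\|u\|_{L^{p_*+1}}^2.\]
As $p-1\ge\varepsilon_0$, it follows that $\max_Mu\ge C^{-1}$.
The extension $U\ge0$ solves a linear problem with the bounded boundary potential $u^{p-1}$.
Cover the connected manifold $\ox$ by finitely many balls and half-balls, and apply the Harnack inequality in each. This gives $\min_Mu\ge C^{-1}$.
The $C^2$-bound now follows from Lemma \ref{lemma_smooth}.
\end{proof}

\appendix
\section{Elliptic regularity}\label{sec_reg}
The first lemma is the De Giorgi--Nash--Moser theorem for the weight $t^{1-2\ga}$, together with Caccioppoli's inequality.
See \cite[Lemma 5.1, Remark 5.2]{Ki}, and \cite{FKS,JLX} for earlier versions.

\begin{lemma}\label{lemma_reg}
Let $A=\sqrt{\det g}\,g^{-1}$, where $g=dt^2+h_t$ is a smooth metric on $\overline{B_{2R}}$ with $\frac12I\le h_t\le2I$.
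Suppose that $U\in W^{1,2}(B_{2R};d\mu)$ satisfies
\[\int(A\nabla U\cdot\nabla\vp+cU\vp)\,d\mu=\int(F_1\cdot\nabla\vp+F_2\vp)\,d\mu+\int(qU+F_3)\vp\,d\bx\]
for all smooth $\vp$ supported in $\{|x|<2R\}$, where $|c|,|q|\le k$ and $|F_1|,|F_2|,|F_3|\le\sigma$.
Then there are $\alpha,C>0$, depending only on $n$, $\ga$, $R$ and $k$, such that
\[\|U\|_{C^\alpha(\overline{B_R})}+\|\nabla U\|_{L^2(B_R;d\mu)}\le C\big(\|U\|_{L^2(B_{2R};d\mu)}+\sigma\big).\]
If $U\ge0$, then also $\sup_{B_R}U\le C(\inf_{B_R}U+\sigma)$.
\end{lemma}

The second lemma is the usual bootstrap argument, carried out on $M$.

\begin{lemma}\label{lemma_smooth}
Assume \eqref{eq_eig}--\eqref{eq_hyp}. Every solution $u\in H^\ga(M)$ of \eqref{eq_Y} is smooth and positive.
If $C_0^{-1}\le u\le C_0$, then $\|u\|_{C^\ell(M)}\le C(\ell,C_0)$ for every $\ell$, uniformly in $p$.
\end{lemma}
\begin{proof}
By \eqref{eq_pos}, $P=P^\ga_{\bh}$ is invertible, and $P^{-1}$ is a pseudo-differential operator of order $-2\ga$.
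It maps $L^r$ to $L^{nr/(n-2\ga r)}$ for $1<r<n/(2\ga)$, and to a H\"older space for $r>n/(2\ga)$.
It maps $C^\alpha$ to $C^{\alpha+2\ga}$ if $\alpha>0$ and neither exponent is an integer.

Let $p_*+1\le r<\infty$. Since $u^{p-1}\in L^{n/(2\ga)}$, the operator $\mathcal Tv=P^{-1}(u^{p-1}\mathbf 1_{\{u>k\}}v)$ is a contraction on both $L^{p_*+1}$ and $L^r$ for large $k$.
The function $u-\mathcal Tu=P^{-1}(u^p\mathbf 1_{\{u\le k\}})$ is bounded, so $u\in L^r$.
As $r$ is arbitrary, $u=P^{-1}(u^p)$ is H\"older continuous.
The Harnack inequality for its extension shows that $\min_Mu>0$.
Iterating $u=P^{-1}(u^p)$ in H\"older spaces gives smoothness and the bounds.
\end{proof}

\section{Integrals of the bubble}\label{sec_int}
As in \cite[Section 7]{GQ}, we use the Fourier transform in $\bx$.

\begin{prop}\label{prop_int}
If $n\ge4$ and $\pi=\pi(y_0)\ne0$, then $T_2(W,W)+\mfm<0$.
\end{prop}
\begin{proof}
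We have $\widehat W(\xi,t)=\hat w(\xi)\phi(|\xi|t)$, where $\phi$ is the exponentially decaying solution of
\[(s^{1-2\ga}\phi')'=s^{1-2\ga}\phi,\qquad\phi(0)=1.\]
The function $s^{1-2\ga}\phi'$ is bounded. Put
\[I_0=\int_0^\infty s^{1-2\ga}\phi^2ds,\qquad I_1=\int_0^\infty s^{3-2\ga}\phi^2ds,\qquad I_2=\int_0^\infty s^{3-2\ga}(\phi')^2ds.\]
Multiply the equation by $s^2\phi$ and by $s^3\phi'$, and integrate by parts.
This gives $I_1+I_2=2(1-\ga)I_0$ and $(1+\ga)I_2=(2-\ga)I_1$. Hence
\begin{equation}\label{eq_I}
I_1=\beta I_0\quad\text{with }\beta=\tfrac23(1-\ga^2),\qquad\int_0^\infty s^{1-2\ga}\big(|(s\phi)'|^2+s^2\phi^2\big)ds=I_0.
\end{equation}
Let $\mathcal I=\int W^2d\mu$. By Plancherel's theorem, $\int t^2|\nabla W|^2d\mu=2(1-\ga)\mathcal I$ and $\int t^2|\nabla_{\bx}W|^2d\mu=\beta\mathcal I$.
Lemma \ref{lemma_T} thus gives
\begin{equation}\label{eq_T2}
T_2(W,W)=-|\pi|^2\,\mathcal I\,\Big(\frac{n-2}{4(n-1)}-\frac{4n-5}{2n(n-1)}\,\beta\Big).
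\end{equation}
The bracket has the sign of $3n^2+n(16\ga^2-22)+20(1-\ga^2)$, the polynomial found in \cite{KMW2,KMW}.
Since $\mfm\le0$, this already settles the dimensions in Remark \ref{rmk_main} (1).

For general $n\ge4$, define $Y$ by $\widehat Y=|\xi|^{-2}\pi_{ij}\xi_i\xi_j\,\widehat W$.
On the unit sphere, $\pi_{ij}\xi_i\xi_j$ has mean $0$ and its square has mean $2|\pi|^2/(n(n+2))$.
By \eqref{eq_I} and Plancherel's theorem,
\[\|tY\|^2=\int Y^2d\mu=\frac{2|\pi|^2\,\mathcal I}{n(n+2)},\qquad T_1(W,tY)=2\beta\int Y^2d\mu.\]
The function $tY$ belongs to $\mcd^\circ$ and has zero trace.
Taking $\vp=-2\beta tY$ in \eqref{eq_m}, we get $\mfm\le-4\beta^2\int Y^2d\mu$. With \eqref{eq_T2}, this yields
\[T_2(W,W)+\mfm\le-|\pi|^2\,\mathcal I\,\Big(\frac{n-2}{4(n-1)}-\frac{4n-5}{2n(n-1)}\,\beta+\frac8{n(n+2)}\,\beta^2\Big).\]
The quadratic polynomial in $\beta$ has negative discriminant, because for $n=4+k$ with $k\ge0$,
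\[32n(n-1)(n-2)-(4n-5)^2(n+2)=16k^3+104k^2+183k+42>0.\]
It is therefore positive for every $\beta$.
\end{proof}

\end{document}
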